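\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\omega}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\VB}{{V\!\!B}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\o}{\mathrm{o}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\title{The range of the Matsuo-Norton trace formulae on top levels}
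\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Matsuo-Norton trace formula of degree $t$ on a top level requires a conformal $2t$-design.
For vertex operator algebras with a primary vector of weight two, we determine in every degree $t\geq 3$
the central charges and top weights of such designs.
It follows that the odd part of an extended Griess algebra is never a conformal 8-design
unless the even part is one-dimensional.
For real central charge we show that the only conformal 6-design of this kind comes from
the Baby-monster vertex operator superalgebra, which proves a conjecture of Yamauchi.
Neither unitarity, rationality nor $C_2$-cofiniteness is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

Trace formulae turn the symmetry of a vertex operator algebra (VOA) into numerical information.
Matsuo \cite{Ma} showed that Norton's formulae for the Monster follow from the absence of invariants of low weight,
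and H\"ohn \cite{Ho2} isolated the property behind this argument under the name {\it conformal design}.
Yamauchi \cite{Y} considered a vertex operator superalgebra (SVOA) $V$ with an involution.
Let $V^\pm$ be its eigenspaces and $X$ the top level of $V^-$, so that $V_2^+\oplus X$ is the extended Griess algebra.
His main theorem, Theorem 4.11 of \cite{Y}, evaluates
\[
  \tr_X \o(a^1)\cdots \o(a^t),\qquad a^1,\dots,a^t\in V_2^+,
\]
provided that $t\leq 5$, that $X$ is a conformal $2t$-design, and that the central charge $c$ avoids a finite set.
If $V_2^+=\C\w$ there is nothing to compute.
Otherwise two questions were left open there.
No example was known in degrees 4 and 5, and no contradiction was found (Remark 4.13 of \cite{Y}).
In degree 3 the Baby-monster SVOA $\VB^\natural$ was conjectured to be the only example of top weight $3/2$
which properly contains the $N=1$ $c=7/10$ Virasoro SVOA (Introduction and Remark 5.8 of \cite{Y}).

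A simple count explains why designs of high strength should be rare.
Let $a$ be a primary vector of weight 2.
On a top level of weight $h$, the two-point function of $a$ is fixed by the commutation relations and the single
operator $\o(a)^2$.
A 4-design already prescribes the trace of this operator, so each further degree imposes an equation on $(c,h)$.
The first one is
\begin{equation}\label{eq:Q}
  Q(c,h):=c^2+(7-31h)c+248h^2-124h+4=0 .
\end{equation}

In this paper we solve these equations and thereby treat all degrees at once.
We allow $X$ to be the top level, of any weight $h\neq 0$, of any module over a VOA $U$ with a primary vector of weight 2.
The table lists the cases in which $X$ can be a conformal $2t$-design.
\[
\begin{array}{c|c|c}
  t & \text{arbitrary top level} & \text{top level of }V^-,\ V_2^+\neq\C\w\\ \hline
  3 & Q(c,h)=0 & V\simeq \VB^\natural\ \ (\text{if }c\in\R\text{ or }h\leq 2)\rule{0pt}{3ex}\\[1mm]
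  4 & (c,h)=(\frac{142}{5},\frac{11}{5}),\ (-\frac{44}{5},-\frac15),\ (-\frac{44}{5},-\frac25) & \text{none}\\[1mm]
  \geq 5 & U\simeq L(-\frac{22}{5},0)^{\otimes 2} & \text{none}
\end{array}
\]
The middle column is Theorem \ref{thm:top}, and it is sharp: generic points of the conic and all three pairs occur.
It removes both the bound $t\leq 5$ and the restriction on $c$ from the trace formulae (Remark \ref{rem:formulae}).
The last column consists of Theorems \ref{thm:svoa} and \ref{thm:baby}.
It answers both questions above, and the $N=1$ subalgebra turns out to be unnecessary.
One case is not settled here, namely a 6-design in $V^-$ with $h\geq 5/2$ and $c$ a non-real root of \eqref{eq:Q}.

The closest earlier work is Section 4 of \cite{Ho2}.
There H\"ohn studies 6- and 8-designs formed by the minimal weight space, of weight at most 2,
of a $C_2$-cofinite SVOA with a positive definite real form.
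The conic \eqref{eq:Q} and the use of relations of degree 8 go back to that section,
and for minimal weight $3/2$ it leaves the central charges $16$ and $47/2$.
Hashikawa \cite{Ha} classified the code SVOAs whose minimal weight space is a 4-design.
The comparison of two expansions of a Casimir correlation function is taken from Tuite and Van \cite{TV},
and the passage from $c=47/2$ to $c=24$ by a free fermion from \cite{Ho1,HM}.
The last step in the identification of $\VB^\natural$ uses the recent, computer-assisted, uniqueness theorem
for the moonshine VOA by Dong, Jiang, Jing and Ren \cite{DJJR}.
Nothing before Theorem \ref{thm:baby} depends on it.

The paper is arranged as follows.
Section 2 introduces Casimir operators.
Section 3 classifies the designs on top levels, and Section 4 applies the result to extended Griess algebras.
In Section 5 we deduce $C_2$-cofiniteness and rationality from the design property and characterize $\VB^\natural$.
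Section 6 is an appendix with the polynomial data.

\paragraph{Notation and Terminology.}
The ground field is $\C$ and $\N=\{0,1,2,\dots\}$.
An SVOA $V=V^0\oplus V^1$ is always of CFT-type, with weights in $\N$ on $V^0$ and in $\N+1/2$ on $V^1$.
Its parity involution is $\theta$, and ``twisted'' means $\theta$-twisted.
Invariant bilinear forms are normalized by $(\vac|\vac)=1$. If the form is non-degenerate then $V$ is simple.
For homogeneous $a$ we write $a_{[r]}=a_{(r+\wt(a)-1)}$, a mode which lowers weights by $r$, and $\o(a)=a_{[0]}$.
A vector is {\it primary} if it is killed by all $L(n)$, $n>0$.
The Verma module over the Virasoro algebra is $M(c,h)$, its simple quotient is $L(c,h)$, and
$c_{p,q}=1-6(p-q)^2/pq$ for coprime $p,q\geq 2$.
When the form is non-degenerate on $\la\w\ra$, the orthogonal projection onto $\la \w\ra$ is denoted by $\pi$.
It commutes with all $L(n)$.
The {\it top level} of a module $\bigoplus_{n\in\N}M_{h+n}$ over a VOA $U$ is $X=M_h$, and $d=\dim X$ is finite and non-zero.
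It is a {\it conformal $n$-design} if $\tr_X\o(v)=\tr_X\o(\pi(v))$ for all $v\in U$ of weight at most $n$.

\section{Casimir vectors and Casimir operators}

Put
\[
\begin{array}{l}
  D_2=c,\quad D_4=c(5c+22),\quad D_6=(2c-1)(7c+68)D_4,\\[1mm]
  D_8=(3c+46)(5c+3)D_6,\quad D_{10}=(11c+232)D_8 .
\end{array}
\]
In this section $V$ is an SVOA whose form is non-degenerate on $V$ and on $\la\w\ra$, and $D_{10}(c)\neq 0$.

\subsection{Universal Casimir vectors}

For a partition $\lambda=[n_1,\dots,n_l]$ of $m$ with $n_1\geq\dots\geq n_l\geq 2$ set
\[
  L_\lambda=L(-n_1)\cdots L(-n_l)\vac,\qquad
  E_\lambda(h)=\prod_{i=1}^l\big((n_i-1)h+n_{i+1}+\dots+n_l\big).
\]
For $m\leq 10$ the $L_\lambda$ form a basis of $\la\w\ra_m$.
For $h\in\C$ we define $\xi_m(h)\in\la\w\ra_m$ by $(\xi_m(h)|L_\lambda)=E_\lambda(h)$.

Let $U\ni\w$ be a sub VOA, and let $x$ be a vector of a module which is killed by all weight lowering modes of $U$.
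The standard relations in the Zhu algebra \cite{Zh} give, for homogeneous $v\in U$ and $n\geq 1$,
\begin{equation}\label{eq:ward}
  \o(L(-n)v)\,x=(-1)^n\,\o(v)\big((n-1)L(0)+\wt(v)\big)x .
\end{equation}
In particular $\o(L_\lambda)x=(-1)^mE_\lambda(L(0))x$ for primary $x$. If moreover $L(0)x=kx$, then
\begin{equation}\label{eq:eigen}
  \o(v)x=(-1)^m\,(v|\xi_m(k))\,x\qquad\text{for }v\in\la\w\ra_m,\ m\leq 10.
\end{equation}
Define $f_0=1$ and $f_1,\dots,f_5$, which are symmetric in $h$ and $k$, by the triangular system
\begin{equation}\label{eq:f}
  (\xi_{2n}(h)|\xi_{2n}(k))=\sum_{j=1}^n\binom{2n-j-1}{j-1}f_j(h,k),\qquad 1\leq n\leq 5 .
\end{equation}
The following values are computed in Section \ref{sec:app}, where the polynomials $R$ and $T$ are listed.
\begin{gather}
  f_1(h,k)=\frac{2hk}{c},\qquad f_2(h,k)=\frac{hk(10hk+2h+2k-4-c)}{D_4},\label{eq:f12}\\
  f_3(h,2)=\frac{4hc\,Q}{D_6},\qquad f_4(h,2)=-\frac{hc\,R}{D_8},\qquad f_5(h,2)=\frac{4hc\,T}{5D_{10}},\label{eq:f345}\\
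  f_3(\tfrac32,\tfrac32)=\frac{3(24c^3-660c^2+4066c+245)}{16D_6}.\label{eq:f33}
\end{gather}

\subsection{Casimir operators}

Let $u^1,\dots,u^p\in V_k$ be primary vectors with $u^i_{(2k-1)}u^j=\delta_{ij}\vac$.
Their {\it Casimir vectors} are
\[
  \kappa_m=\sum_{i=1}^p u^i_{(2k-1-m)}u^i\in V_m .
\]
The commutator formula gives $L(n)\kappa_m=((n-1)k+m-n)\kappa_{m-n}$ for $n>0$, and $\kappa_0=p\vac$. Hence
\begin{equation}\label{eq:proj}
  \pi(\kappa_m)=p\,\xi_m(k)\qquad(m\leq 10).
\end{equation}
On a weak $V$-module, untwisted or twisted, we put $\Omega_r=\sum_i u^i_{[-r]}u^i_{[r]}$.
We define the {\it Casimir operators} $G_j$ by $G_0=p$ and
\begin{equation}\label{eq:G}
  \o(\kappa_{2n})=\sum_{j=1}^n\binom{2n-j-1}{j-1}G_j\qquad(n\geq 1).
\end{equation}

\begin{lem}\label{lem:casimir}
Let $s$ be a formal variable, $w=s^{-1}(1-s)^2$, and $v$ a vector of the module.\\
(1) If the module is untwisted, then $G_jv=0$ for large $j$ and
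\begin{equation}\label{eq:cross}
  \sum_{r\in\Z+k}s^{-r}\,\Omega_rv=\sum_{j\geq 0}s^{k-j}(1-s)^{2j-2k}\,G_jv ,
\end{equation}
expanded in ascending powers of $s$.
Consequently $G_j=\Omega_{j-k}+\sum_{r>j-k}q_{j,r}\Omega_r$ with $q_{j,r}\in\Q$.\\
(2) If $k\in\N+1/2$, the module is twisted and $\Omega_rv=0$ for $r>0$, then the power series
$(1+w/4)^{-1/2}\sum_jw^jG_jv$ is a polynomial in $w$ of degree at most $k-1/2$.
\end{lem}

\pf
Let $\Gamma$ be the part of total degree $0$ in $x,y$ of $(x-y)^{2k}\sum_iY(u^i,x)Y(u^i,y)v$.
With $s=y/x$ we have
\[
  \Gamma=s^{-k}(1-s)^{2k}\sum_r s^{-r}\Omega_rv ,
\]
so the powers of $s$ in $\Gamma$ are bounded below.
By locality $\Gamma$ is invariant under $x\leftrightarrow y$, because the sign $(-1)^{2k}$ of the prefactor
cancels the sign from the parity.
Hence $\Gamma$ is a finite sum, invariant under $s\mapsto s^{-1}$.
By associativity (see \cite{Li2} for the twisted case), the substitution $x=y(1+\zeta)$ turns $\Gamma$ into
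$\sum_m\zeta^m\o(\kappa_m)v$.
It turns $w$ into $\zeta^2/(1+\zeta)$, and the coefficient of $\zeta^{2n}$ in $w^j$ is $\binom{2n-j-1}{j-1}$ for $1\leq j\leq n$.

In case (1) the exponents of $s$ are integers, so $\Gamma$ is a polynomial in $w$.
Its coefficients are the $G_jv$ by \eqref{eq:G}. This is \eqref{eq:cross}.
The last assertion follows because \eqref{eq:cross} is unitriangular.
In case (2) the exponents lie in $\Z+1/2$ and between $-k$ and $k$.
So $\Gamma$ is $s^{1/2}+s^{-1/2}=2(1+w/4)^{1/2}$ times a polynomial in $w$ of degree at most $k-1/2$.
As a power series in $w$ it equals $\sum_jw^jG_jv$, again by \eqref{eq:G}.
\qed

\section{Conformal designs on top levels}

Throughout this section $U$ is subject to the following.

\begin{cond}\label{cond:1}
$U$ is a VOA whose invariant form is non-degenerate on $U$ and on $\la\w\ra$,
and $U$ contains a primary vector $a$ of weight 2 with $(a|a)=1$.
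\end{cond}

If $U_1=0$, the last requirement just says that $U_2\neq\C\w$, since then $\w^\perp\cap U_2$ is a
non-degenerate space of primary vectors.

\subsection{Classification}

The restriction on the central charge made in \cite{Y} is automatic.

\begin{lem}\label{lem:D}
$D_{10}(c)\neq 0$.
\end{lem}

\pf
By non-degeneracy $c=2(\w|\w)\neq 0$ and $\la\w\ra\simeq L(c,0)$.
The non-zero roots of $D_{10}$ are the $c_{p,q}$ with $(p,q)=(2,5)$, $(2,7)$, $(2,9)$, $(2,11)$, $(3,4)$, $(3,5)$.
For these, every highest weight of an $L(c,0)$-module is at most $3/4$ by \cite{W}, whereas $a$ has weight 2.
\qed

\medskip

We apply Section 2 to the single vector $a$, so that $p=1$, $k=2$ and $\kappa_m=a_{(3-m)}a$.

\begin{lem}\label{lem:two}
Let $X$ be a top level of weight $h$ and $t\leq 5$.
Then $\tr_X\o(\kappa_{2n})=\tr_X\o(\pi(\kappa_{2n}))$ holds for all $n\leq t$ if and only if
$\tr_XG_j=d\,f_j(h,2)$ for all $j\leq t$.
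Moreover, $G_2=\o(a)^2$ and $G_j=0$ for $j\geq 3$ on $X$.
\end{lem}

\pf
By \eqref{eq:eigen} and \eqref{eq:proj}, $\tr_X\o(\pi(\kappa_{2n}))=d\,(\xi_{2n}(2)|\xi_{2n}(h))$.
Now compare \eqref{eq:f} with \eqref{eq:G}.
The second assertion follows from Lemma \ref{lem:casimir}, since $\Omega_rX=0$ for $r>0$.
\qed

\medskip

We can now state the first main result.

\begin{thm}\label{thm:top}
Let $U$ satisfy Condition \ref{cond:1} and let $X$ be a top level of weight $h\neq0$.\\
(1) If $X$ is a conformal 6-design, then $Q(c,h)=0$.\\
(2) If $X$ is a conformal 8-design, then $(c,h)$ is $(\frac{142}5,\frac{11}5)$, $(-\frac{44}5,-\frac15)$ or $(-\frac{44}5,-\frac25)$.\\
(3) If $X$ is a conformal 10-design, then $U\simeq L(-\frac{22}5,0)^{\otimes2}$ and $X$ is a conformal $n$-design for every $n$.
Let $b=\w^1-\w^2$ be the difference of the conformal vectors of the two factors.
Then for every $t$ and all $\alpha_i,\beta_i\in\C$,
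\begin{equation}\label{eq:all}
  \tr_X\prod_{i=1}^t\o(\alpha_i\w+\beta_ib)
  =\frac d2\sum_{\epsilon=\pm1}\ \prod_{i=1}^t\Big(\alpha_ih+\epsilon\beta_i\big(h+\tfrac25\big)\Big).
\end{equation}
\end{thm}

\pf
By Lemma \ref{lem:two}, a conformal $2t$-design with $t\leq5$ satisfies $f_j(h,2)=0$ for $3\leq j\leq t$.
In view of \eqref{eq:f345} this proves (1), and in case (2) it gives $Q=R=0$.
Division by $Q$ yields
\[
  R=\big(10c^2+(146-50h)c+490h^2+129h+131\big)Q+(5h+1)(s_1c-s_0),
\]
where $s_1=1582h^2+231h-103$ and $s_0=4(6076h^3-1112h^2-967h+53)$.
If $h=-1/5$, then $Q=(c+22/5)(c+44/5)$, and $c=-44/5$ by Lemma \ref{lem:D}.
Otherwise $s_1c=s_0$, and $s_1^2Q=0$ becomes
\begin{multline*}
  0=s_0^2+(7-31h)s_0s_1+(248h^2-124h+4)s_1^2\\
  =496\,(2h-1)(16h-1)(7h+2)(7h+3)(5h+2)(5h-11).
\end{multline*}
At these six roots, in this order, $c=s_0/s_1$ equals
$\frac12$, $\frac12$, $-\frac{68}7$, $-\frac{68}7$, $-\frac{44}5$, $\frac{142}5$.
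Lemma \ref{lem:D} excludes the first four, and (2) follows.

In case (3) we also have $T=0$.
Since $T(\frac{142}5,\frac{11}5)=71459712/5$, we obtain $c=-44/5=c_{3,10}$.
By \cite{W}, $L(c,0)$ is rational, its only integral highest weights are $0$ and $2$, and $L(c,2)\times L(c,2)=L(c,0)$.
So $U$ is the sum of $\la\w\ra$ and copies of $L(c,2)$.
Let $a'$ be a primary vector of weight 2 orthogonal to $a$.
All $a_{(n)}a'$ lie in $\la\w\ra$ by the fusion rule, and they are orthogonal to $\la\w\ra$ by invariance.
Hence $Y(a,z)a'=0$, and $a'=0$ because $U$ is simple.
Thus $U=\la\w\ra\oplus L(c,2)$ and all $\kappa_m$ lie in $\la\w\ra$.

Put $b=\sqrt{c/2}\,a$. Then $b_{(1)}b=2\w$ by \eqref{eq:proj}.
So $(\w\pm b)/2$ are commuting Virasoro vectors of central charge $-22/5$.
They generate the simple VOA $U$, whence $U\simeq L(-22/5,0)^{\otimes 2}$.
We have $\tr_X\o(b)=0$, so \eqref{eq:ward} shows that $\tr_X\o(v)=0$ for all $v\in L(c,2)=\ker\pi$.
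Therefore $X$ is a design of every strength.
Finally $\o(b)^2=\frac c2G_2$ acts on $X$ by the scalar $\frac c2f_2(h,2)$, which equals $(h+2/5)^2$ for both values of $h$.
Together with $\tr_X\o(b)=0$ this gives \eqref{eq:all}.
\qed

\begin{rem}\label{rem:formulae}
By Lemma \ref{lem:D} and \eqref{eq:eigen}, a conformal $2t$-design with $t\leq5$ satisfies
$\tr_X\o(v)=(-1)^md\,(v|\xi_m(h))$ for $v\in U_m$, $m\leq 2t$.
This identity and the Zhu product are all that the proof of Theorem 4.11 of \cite{Y} uses about $X$.
So if $U_1=0$, the formulae given there hold for every such top level, with no hypothesis on $c$.
For $t\geq 5$ the formula is \eqref{eq:all}. Thus the trace formula is known in every degree.
\end{rem}

\subsection{Existence}

It is well known that $L(-\frac{22}5,0)^{\otimes2}=L(-\frac{44}5,0)\oplus L(-\frac{44}5,2)$,
the two summands being the eigenspaces of the flip (cf.~\cite{KTW,TV}).
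Put $M^0=L(-\frac{22}5,0)$ and $M^1=L(-\frac{22}5,-\frac15)$.
The modules $(M^0\otimes M^1)\oplus(M^1\otimes M^0)$ and $M^1\otimes M^1$ are stable under the flip.
So their top levels, of weights $-1/5$ and $-2/5$, are designs of every strength.
The other cases of Theorem \ref{thm:top} occur as well.

\begin{prop}\label{prop:exist}
Let $Q(c,h)=0$ and suppose that neither $c$ nor $c/2$ is of the form $c_{p,q}$.
Then $U=L(c/2,0)^{\otimes2}$ satisfies Condition \ref{cond:1} and has a top level of weight $h$ which is a conformal 6-design.
For $(c,h)=(\frac{142}5,\frac{11}5)$ it can be chosen to be a conformal 8-design.
\end{prop}

\pf
The universal Virasoro VOAs of central charges $c$ and $c/2$ are simple.
So Condition \ref{cond:1} holds with $a$ proportional to $b=\w^1-\w^2$, and $(b|b)=c/2$.
For $x_1,x_2\in\C$ let $X$ be the top level of
\[
  \bigoplus_{x=x_1,-x_1,x_2,-x_2}M\big(\tfrac c2,\tfrac{h+x}2\big)\otimes M\big(\tfrac c2,\tfrac{h-x}2\big).
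\]
The eigenvalues of $\o(b)$ on $X$ are $\pm x_1,\pm x_2$.
Put $\psi(v)=\tr_X\o(v-\pi(v))$. We show $\psi=0$ by induction on the weight, up to weight 6 or 8 respectively.

The space $U$ is spanned by the vectors $L(-m_1)\cdots L(-m_l)\,b_{[-n_1]}\cdots b_{[-n_r]}\vac$ with all $m_i,n_i\geq2$.
By \eqref{eq:ward}, $\psi(L(-n)v)$ is a multiple of $\psi(v)$ for $n\geq 1$, so we may assume $l=0$.
The flip preserves $\psi$ and negates $b$, so we may assume that $r$ is even. The case $r=0$ is trivial.

If $r=2$, the vector is congruent modulo $L(-1)U$ to a multiple of some $\kappa_m$.
For odd $m$, skew-symmetry gives $\kappa_m\in L(-1)U$.
For even $m$ we use Lemma \ref{lem:two}.
Its equations for $j\leq1$ hold because $b_{(1)}b=2\w$.
The equation for $j=2$ holds if we choose $x_1^2+x_2^2=c\,f_2(h,2)$.
Those for $j=3$ and $j=4$ say $Q=0$ and $R=0$, and the latter is true at $(\frac{142}5,\frac{11}5)$.

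If $r=4$, the weight is 8 and the vector is $b_{(-1)}^3b$.
It differs from the Zhu product $b*b*b*b$ by terms of lower weight.
Now $\psi(b*b*b*b)$ is $2(x_1^4+x_2^4)$ plus a number depending only on $c$ and $h$.
We are still free to choose $x_1^4+x_2^4$, and so we can make it vanish.
\qed

\section{Extended Griess algebras}

We return to the setting of \cite{Y}. Conditions 1 and 2 of that paper read as follows.

\begin{cond}\label{cond:2}
$V$ is an SVOA with an involution $g$, whose eigenspaces are $V^\pm$.\\
(1) The invariant form is non-degenerate on $V$ and on $\la\w\ra$.\\
(2) $V$ is a direct sum of highest weight modules over the Virasoro algebra.\\
(3) $V^+_n=0$ for $0<n<2$.
\end{cond}

Let $h>0$ be the lowest weight of $V^-$, $X=V_h^-$ and $d=\dim X$.
Designs are based on $U=V^0\cap V^+$.
If $V_2^+\neq\C\w$, then $U$ satisfies Condition \ref{cond:1}.

\begin{thm}\label{thm:svoa}
Suppose that $(V,g)$ satisfies Condition \ref{cond:2} and $V_2^+\neq\C\w$.\\
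(1) $X$ is not a conformal 8-design.\\
(2) If $X$ is a conformal 6-design, then either $(c,h,d)=(47/2,\,3/2,\,4371)$,
or $h\geq5/2$ and $c$ is a non-real root of \eqref{eq:Q}.
\end{thm}

\pf
(1) No weight in Theorem \ref{thm:top} (2) lies in $\frac12\Z$.

(2) The discriminant of $Q$ with respect to $c$ is $64-31(h-1)^2$, which is negative for $h\geq5/2$.
So let $h\leq2$.
We now apply Section 2 to a basis $u^1,\dots,u^d$ of $X$ with $u^i_{(2h-1)}u^j=\delta_{ij}\vac$.
By Proposition 4.6 of \cite{Y}, $X$ is a conformal $n$-design if and only if $\kappa_m\in\la\w\ra$ for $m\leq n$.
Hence $\kappa_m=d\,\xi_m(h)$ for $m\leq6$, and for $j\leq 3$
\begin{equation}\label{eq:Gf}
  G_jv=d\,f_j(h,k)\,v\qquad\text{if $v$ is primary of weight $k$.}
\end{equation}
Let $v\in X$. Then $\Omega_rv=0$ for $r>h$ and $\Omega_hv=v$.
Also $\Omega_{h-1}v=0$, since $u^i_{[h-1]}v\in V_1^+=0$.
The two lowest terms of \eqref{eq:cross} therefore give
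\begin{equation}\label{eq:ends}
  G_{2h}v=v,\qquad G_{2h-1}v=2h\,v .
\end{equation}
We combine \eqref{eq:Gf} and \eqref{eq:ends} with \eqref{eq:f12}--\eqref{eq:f33}.

If $h=1/2$, then $d=1$ and $1/(2c)=1$, contrary to Lemma \ref{lem:D}.
If $h=1$, then $2d/c=2$ and $d(10-c)=c(5c+22)$, which gives $d=-2$.
If $h=2$, then $d\,f_3(2,2)=4$, whereas $f_3(2,2)=0$ because $Q(c,2)=0$.

Thus $h=3/2$ and $Q=(c-16)(c-47/2)$.
We have $d\,f_3(\frac32,\frac32)=1$.
At $c=16$ the cubic in \eqref{eq:f33} equals $-5355$ and $D_6>0$, which is impossible.
Hence $c=47/2$, and $d\,f_2(\frac32,\frac32)=3$ gives $d=4371$.
\qed

\begin{rem}
By (1), the hypotheses of parts (4) and (5) of Theorem 4.11 of \cite{Y} force $V_2^+=\C\w$.
The Casimir vectors of $X$ are fixed by every automorphism commuting with $g$.
Taking $g=\theta$, we see that an SVOA with $V^1\neq0$ and $\dim V_2>1$ which satisfies Condition \ref{cond:2}
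is never of class $\mathcal S^8$. This is the non-existence expected in Remark 4.13 of \cite{Y}.
\end{rem}

\begin{rem}
The second alternative in (2) cannot occur if $V$ has a real form.
Nor can it occur if $V_2^+$ contains a vector $e$ generating some $L(c_{p,q},0)$ with $c_{p,q}\neq0$,
since then $\tr_X\o(e)=hd\,c_{p,q}/c$ is rational.
We do not know whether it ever occurs.
By Proposition \ref{prop:exist} such parameters do occur for modules, so the design equations alone cannot exclude them.
\end{rem}

\section{The Baby-monster SVOA}

Until Theorem \ref{thm:baby}, $(V,g)$ satisfies Condition \ref{cond:2}, $X$ is a conformal 6-design,
and $(c,h,d)=(47/2,\,3/2,\,4371)$.
Then $V_{1/2}=V_1=0$ and $V_{3/2}=X$.
The Casimir vectors $\kappa_m=d\,\xi_m(3/2)$ of $X$ are
\begin{equation}\label{eq:kappa}
\begin{array}{l}
  \kappa_2=558\,\w,\qquad \kappa_4=147L_{[4]}+34L_{[2,2]},\\[1mm]
  \kappa_6=64L_{[6]}+18L_{[4,2]}+\frac{17}2L_{[3,3]}+\frac43L_{[2,2,2]} .
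\end{array}
\end{equation}
By \eqref{eq:ward} and \eqref{eq:G}, for $j\leq3$ the operator $G_j$ acts on any primary vector of any module as $\gamma_j(L(0))$, where
\begin{equation}\label{eq:gamma}
  \gamma_0=4371,\quad \gamma_1=558k,\quad \gamma_2=k(34k-49),\quad \gamma_3=\tfrac23k(k-2)(2k-5).
\end{equation}

\subsection{$C_2$-cofiniteness}

Let $C_n(V)$ be the span of all $x_{(-m)}y$ with $m\geq n$.
The quotient $V/C_2(V)$ is a supercommutative algebra under the $(-1)$-st product.

\begin{lem}\label{lem:C2}
$V$ is generated by $X$ and is $C_2$-cofinite.
\end{lem}

\pf
By Condition \ref{cond:2} (2), $V$ is spanned by homogeneous primary vectors and the spaces $L(-n)V$, $n>0$.
Let $v$ be primary of weight $k>0$.
By Lemma \ref{lem:casimir}, $\gamma_2(k)v$ is a combination of the $\Omega_rv$ with $r\geq1/2$, and $\gamma_2(k)\neq0$.
Since $\w=\kappa_2/558$, induction on the weight shows that $X$ generates $V$.

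For $r\geq5/2$ we have $\Omega_rv\in C_2(V)$. So Lemma \ref{lem:casimir} also gives
\[
  \gamma_3(k)\,v\equiv\Omega_{3/2}v=\sum_iu^i_{(-1)}u^i_{(2)}v\mod C_2(V),
\]
and $\gamma_3(k)\neq0$ for $k>5/2$.
Moreover $L(-n)V\subset C_2(V)$ for positive $n\neq2$.
Thus in $V/C_2(V)$ every homogeneous element of weight greater than $5/2$ lies in the ideal generated by $X$ and $\w$.
Hence $V/C_2(V)$ is a finitely generated module over the subalgebra generated by $X$ and $\w$.
This subalgebra is finite dimensional.
Indeed, $X$ is odd, and $\w^2=0$ because $\kappa_4=\sum_iu^i_{(-2)}u^i$ and $L_{[4]}$ lie in $C_2(V)$.
\qed

\medskip

Miyamoto \cite{Mi} proved that the fixed points of an automorphism of finite order in a simple $C_2$-cofinite VOA
of CFT-type form a $C_2$-cofinite VOA.
We need a version for the parity of an SVOA, and we reduce it to his theorem.

\begin{lem}\label{lem:even}
Let $S$ be a $C_2$-cofinite SVOA with a non-degenerate invariant form. Then $S^0$ is $C_2$-cofinite.
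\end{lem}

\pf
Expanding $(x_{(-1)}y)_{(-3)}z$ shows that $x_{(-2)}y_{(-2)}z\in C_3(S)$, and hence also $(x_{(-2)}y)_{(-2)}z\in C_3(S)$.
So $x\otimes y\mapsto x_{(-2)}y$ maps $(S/C_2(S))^{\otimes2}$ onto $C_2(S)/C_3(S)$, and $S/C_3(S)$ is finite dimensional.

Let $K$ be the SVOA of the lattice $\Z\alpha$ with $\la\alpha,\alpha\ra=1$, and put $W=(S\otimes K)^0$.
This is a simple VOA. We claim that it is $C_2$-cofinite.
Let $I$ be the sum of $C_2(W)$ and all $f_{(-1)}W$ with $f\in K^0$ of positive weight.
The lattice VOA $K^0$ is $C_2$-cofinite, so it suffices to show that $W/I$ is finite dimensional.
The space $I$ contains $\alpha_{(-n)}W$ and $(e^{\pm2\alpha})_{(-n)}W$ for all $n\geq1$.
Since $(e^{\pm 2\alpha})_{(-2m-1)}e^{\pm m\alpha}$ is $e^{\pm(m+2)\alpha}$ up to sign,
$W/I$ is spanned by the images of $S^0\otimes\vac$ and $S^1\otimes e^{\pm\alpha}$.
Modulo $I$ and up to signs we have
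\[
\begin{array}{ll}
  x_{(-n)}y\otimes f=(x\otimes\vac)_{(-n)}(y\otimes f) & (x\text{ even}),\\[1mm]
  x_{(-n)}y\otimes e^{\pm\alpha}\equiv(x\otimes e^{\pm\alpha})_{(-n)}(y\otimes\vac) & (x\text{ odd},\ y\text{ even}),\\[1mm]
  x_{(-n)}y\otimes\vac\equiv(x\otimes e^{\alpha})_{(1-n)}(y\otimes e^{-\alpha}) & (x,y\text{ odd}).
\end{array}
\]
For the last two lines, note that $Y(e^{\pm\alpha},z)\vac=e^{\pm\alpha}$ and $Y(e^\alpha,z)e^{-\alpha}=\pm z^{-1}\vac$
up to terms in $\sum_{j\geq1}\alpha_{(-j)}K$.
For $n\geq3$ all right hand sides lie in $C_2(W)$.
So $W/I$ is spanned by the images of three copies of $S/C_3(S)$, and the claim follows.

By Miyamoto's theorem $W^{\theta\otimes1}=S^0\otimes K^0$ is $C_2$-cofinite, and therefore so is $S^0$.
\qed

\subsection{Modules}

Let $F=L(\frac12,0)\oplus L(\frac12,\frac12)$ be the free fermion SVOA, with conformal vector $e$ and Virasoro modes $L^e(n)$.
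Put $S=V\otimes F$, of central charge 24.
We keep $L(n)$ for the modes of $\w\in V$, so the weight operator of $S$ is $L(0)+L^e(0)$.
Modules in this subsection are grading-restricted generalized modules; the weight operator need not be semisimple.

\begin{lem}\label{lem:modules}
(1) Every untwisted $S$-module is a direct sum of copies of $S$.\\
(2) The weights of a twisted $S$-module lie in $2+\N$.
\end{lem}

\pf
We may assume that the module $M$ is non-zero and that its weights lie in one coset of $\frac12\Z$ in case (1),
and of $\Z$ in case (2).
Let $x$ lie in the lowest generalized weight space. It is killed by all weight lowering modes.
Writing $L^e(n)$ in terms of the fermion, we get $L^e(0)x=L^e(-1)x=0$ in case (1), and $L^e(0)x=x/16$ in case (2).

(1) Lemma \ref{lem:casimir} gives $G_2x=G_3x=0$.
The greatest common divisor of $\gamma_2$ and $\gamma_3$ is $k$, so $L(0)x=0$.
In particular every non-zero untwisted module has a vector of weight 0.
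The vector $y=u^i_{[-1/2]}x$ satisfies $L(0)y=y/2$ and is killed by all modes which lower the weight by 1 or more.
So it is primary and $G_3y=0$.
Since $\gamma_3(1/2)=2$, we obtain $y=0$.
By \eqref{eq:kappa},
\[
  558\,L(-1)x=\sum_i\big[u^i_{[-1/2]},u^i_{[-1/2]}\big]_+x=0 .
\]
Thus $x$ is vacuum-like, and $v\mapsto v_{(-1)}x$ is a homomorphism $S\to M$ (cf.~\cite{Li1}).
As $S$ is simple, the weight 0 space of $M$ generates a direct sum of copies of $S$.
The quotient by this submodule has no vector of weight 0, so it is zero.

(2) By \eqref{eq:gamma}, the coefficients of $w^2$ and $w^3$ in $(1+w/4)^{-1/2}\sum_j\gamma_j(k)w^j$ are
\[
  \tfrac1{128}(16k-31)(272k-423)\quad\text{and}\quad\tfrac1{3072}(16k-31)(16k-45)(16k-47).
\]
By Lemma \ref{lem:casimir} (2), both polynomials evaluated at $L(0)$ kill $x$.
Hence $L(0)x=\frac{31}{16}x$, and the lowest weight is $\frac{31}{16}+\frac1{16}=2$.
\qed

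\medskip

Recall that a VOA is {\it strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT-type.
A result related to the first half of the next proof is Proposition 4.2 of \cite{DH}.

\begin{prop}\label{prop:hol}
There is a strongly rational holomorphic VOA $H=S^0\oplus N$ of central charge 24 with $H_1=0$,
in which $N$ is the even part of a twisted $S$-module.
\end{prop}

\pf
Put $A=S^0$ and $J=S^1$.
By Lemmas \ref{lem:C2} and \ref{lem:even}, $A$ is $C_2$-cofinite.
So the category $\CC$ of $A$-modules is a braided tensor category \cite{Hu2}, and $J\boxtimes J\simeq A$ by \cite{Mc1}.
By Main Theorem 1 of \cite{Mc2}, which assumes neither rigidity nor semisimplicity,
$\CC=\CC_0\oplus\CC_1$ with $\CC_i\boxtimes\CC_j\subset\CC_{i+j}$.
Here $M\in\CC_i$ has monodromy $(-1)^i$ with $J$, and $M\oplus(J\boxtimes M)$ is an $S$-module,
untwisted for $i=0$ and twisted for $i=1$.
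By Lemma \ref{lem:modules}, every object of $\CC_0$ is a direct sum of copies of $A$ and $J$.

Suppose that $N\in\CC_1$ is simple, with contragredient $N'$.
There is a non-zero map $N'\boxtimes N\to A$. Hence $N'\in\CC_1$, and $A$ is a direct summand of $N'\boxtimes N\in\CC_0$.
Any $M\in\CC_1$ is therefore a direct summand of
\[
  (N'\boxtimes N)\boxtimes M\simeq N'\boxtimes(N\boxtimes M).
\]
As $N\boxtimes M\in\CC_0$, this is a direct sum of copies of the simple modules $N'$ and $N'\boxtimes J$.
So $\CC$ is semisimple, and $\CC_1$ has at most two simple objects.
Since $A$ is $C_2$-cofinite, its finitely generated admissible modules lie in $\CC$.
Thus $A$ is strongly rational, and $\CC$ is modular by \cite{Hu1}.
In particular $\CC_1\neq0$, for otherwise $J$ would have trivial monodromy with every object.

Fix a simple $N\in\CC_1$. Its twist is 1 by Lemma \ref{lem:modules} (2).
If $N\boxtimes J\simeq N$, then $N\boxtimes N\simeq A\oplus J$ and $\CC$ is an Ising category.
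But the twist of the non-invertible simple object of a ribbon Ising category is a primitive 16th root of unity
(Appendix B of \cite{DGNO}).
So $N\boxtimes J\not\simeq N$. Then $N'\boxtimes N\simeq A$, and the four simple modules
$A$, $J$, $N$, $N\boxtimes J$ are simple currents. All but $A$ have positive top weight.

In this situation the top weights modulo $\Z$ define a non-degenerate quadratic form $q$ on the fusion group,
and the sum over a subgroup $I$ with $q(I)=0$ and $I=I^\perp$ is a strongly rational holomorphic VOA \cite{EMS}.
We have $q(N\boxtimes N)=4q(N)=0$ and $q(J)=1/2$, so $N\boxtimes N\simeq A$.
Hence we may take $I=\{A,N\}$.
Finally $A_1=0$ because $V_{1/2}=V_1=0$, and $N_1=0$ by Lemma \ref{lem:modules} (2).
\qed

\subsection{Uniqueness}

We use two facts on the moonshine VOA $V^\natural$.
First, every strongly rational holomorphic VOA of central charge 24 with zero weight one space is isomorphic to $V^\natural$
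(Theorem 1.1 of \cite{DJJR}).
Second, all simple $c=1/2$ Virasoro vectors $e$ of $V^\natural$ are conjugate (Section 5.1 of \cite{HLY}).
The even and odd parts of $\VB^\natural$ are by definition the multiplicity spaces of
$L(\frac12,0)$ and $L(\frac12,\frac12)$ in the $\la e\ra$-module $V^\natural$ \cite{Ho1}.

\begin{thm}\label{thm:baby}
Suppose that $(V,g)$ satisfies Condition \ref{cond:2} and $V_2^+\neq\C\w$, and that $c\in\R$ or $h\leq2$.
Then $X$ is a conformal 6-design if and only if $V\simeq\VB^\natural$ and $g=\theta$.
\end{thm}

\pf
The top level of $\VB^{\natural,1}$ is a conformal 6-design by \cite{Ho2}; see also Section 5.2 of \cite{Y}.
Conversely, let $X$ be a conformal 6-design.
By Theorem \ref{thm:svoa} the results of this section apply.
The automorphisms $g$ and $\theta$ agree on $X$, so $g=\theta$ by Lemma \ref{lem:C2}.
The VOA $H$ of Proposition \ref{prop:hol} is isomorphic to $V^\natural$, and
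\[
  H=\big(V^0\otimes L(\tfrac12,0)\big)\oplus\big(V^1\otimes L(\tfrac12,\tfrac12)\big)\oplus N .
\]
Since $N$ lies in a twisted $F$-module, it is a sum of copies of $L(\frac12,\frac1{16})$ over $\la e\ra$.
Hence $V^0\simeq\VB^{\natural,0}$, and under this isomorphism $V^1\simeq\VB^{\natural,1}$ as modules.
The module $V^1$ is a simple current \cite{Mc1}, so the product $V^1\times V^1\to V^0$ is unique up to a non-zero scalar.
Rescaling $V^1$, we obtain $V\simeq\VB^\natural$.
\qed

\medskip

The conjecture of \cite{Y} is a special case.

\begin{cor}
Suppose that $(V,\theta)$ satisfies Condition \ref{cond:2} with $h=3/2$, and that $X$ is a conformal 6-design.
If $V$ has a proper subalgebra isomorphic to $L(\frac7{10},0)\oplus L(\frac7{10},\frac32)$, then $V\simeq\VB^\natural$.
\end{cor}

\pf
By Theorem \ref{thm:baby} it suffices to exclude $V_2=\C\w$.
In that case $c=7/10$, and the only highest weights of $L(\frac7{10},0)$-modules in $\frac12\Z$ are $0$ and $3/2$.
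So $V$ is the sum of $\la\w\ra$ and $d$ copies of $L(\frac7{10},\frac32)$.
Equations \eqref{eq:Gf} and \eqref{eq:ends} remain valid, and $d\,f_2(\frac32,\frac32)=3$ gives $d=1$.
Then the subalgebra is not proper.
\qed

\begin{rem}
For real $c$ and $V_2^+\neq\C\w$, parts (3), (4) and (5) of Theorem 4.11 of \cite{Y} thus amount to one identity in $\VB^\natural$.
In the notation used there it reads
\[
  \tr_X\o(a^0)\o(a^1)\o(a^2)=8(a^0|\w)(a^1|\w)(a^2|\w)+4\Sym(a^0|\w)(a^1|a^2)+5(a^0|a^1|a^2).
\]
\end{rem}

\section{Appendix}\label{sec:app}

\subsection{Pairings of universal Casimir vectors}

The linear system defining $\xi_m(h)$ is solved in Lemma 4.10 and Section 6.1 of \cite{Y}.
With the polynomials $A^{(m)}_\lambda$ in $c,d,h$ listed there, each of which is $d$ times a polynomial in $c,h$, one has
$\xi_{2n}(h)=(dD_{2n})^{-1}\sum_\lambda A_\lambda^{(2n)}L_\lambda$. Therefore
\[
  (\xi_{2n}(h)|\xi_{2n}(k))=\frac1{d\,D_{2n}}\sum_\lambda A^{(2n)}_\lambda\,E_\lambda(k).
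\]
For $n=1,2$ the coefficients are $A^{(2)}_{[2]}=2hd$, $A^{(4)}_{[4]}=3hd(c-2h+4)$ and $A^{(4)}_{[2,2]}=2hd(5h+1)$,
which gives \eqref{eq:f12}.
For $n=3$ and $h=3/2$, the values of $A^{(6)}_\lambda/hd$ for $\lambda=[6],[4,2],[3,3],[2,2,2]$ are
\[
  20c^3+170c^2-476c-14,\quad 142c^2+799c-941,\quad 60c^2+\tfrac{1057}2c-101,\quad \tfrac13(914c-89),
\]
and those of $E_\lambda(3/2)$ are $\frac{15}2,\frac{39}4,18,\frac{231}8$.
This gives \eqref{eq:f33} and \eqref{eq:kappa}.

For $k=2$, with the partitions in reverse lexicographic order as in \cite{Y}, the numbers $E_\lambda(2)$ are
\[
\begin{array}{ll}
  m=6: & 10,\ 16,\ 28,\ 48,\\
  m=8: & 14,\ 24,\ 44,\ 60,\ 80,\ 108,\ 384,\\
  m=10: & 18,\ 32,\ 60,\ 84,\ 112,\ 104,\ 156,\ 192,\ 336,\ 576,\ 704,\ 3840.
\end{array}
\]
By \eqref{eq:f} the three resulting pairings are
\[
  f_1+3f_2+f_3,\qquad f_1+5f_2+6f_3+f_4,\qquad f_1+7f_2+15f_3+10f_4+f_5 .
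\]
For instance, the first two are $h/D_6$ and $h/D_8$ times the polynomials
\begin{align*}
  &200c^3+(1724h+3066)c^2+(992h^2+16532h+10416)c-8976h-5984,\\[1mm]
  &2450c^5+(35400h+79330)c^4+(84760h^2+945351h+825869)c^3\\
  &\quad+(19680h^3+1377952h^2+6191270h+2853614)c^2\\
  &\quad+(30832h^3+779136h^2-56768h+55496)c-2064480h-825792 .
\end{align*}

\subsection{The polynomials $R$ and $T$}

Solving for $f_3,f_4,f_5$ gives \eqref{eq:f345}, with $Q$ as in \eqref{eq:Q} and
\begin{align*}
  R={}&10c^4+(216-360h)c^3+(4520h^2-5987h+1193)c^2\\
  &-(19680h^3-44576h^2+21746h-1398)c\\
  &-(30832h^3-42240h^2+12920h-312),\\[1mm]
  T={}&25c^5+(1045-980h)c^4+(15215h^2-34733h+13928)c^3\\
  &-(110200h^3-405374h^2+364634h-64820)c^2\\
  &+(312480h^4-1730000h^3+2640336h^2-1159312h+75936)c\\
  &+899248h^4-2988960h^3+2729552h^2-704736h+14976 .
\end{align*}
As a check, $Q$, $R$ and $T$ all vanish at $(-\frac{44}5,-\frac15)$ and $(-\frac{44}5,-\frac25)$,
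as the examples of Section 3.2 require.

\end{document}
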